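\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}

\theoremstyle{plain}
\newtheorem{thmy}{Theorem}
\renewcommand{\thethmy}{\Alph{thmy}}
\newtheorem{cormy}[thmy]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Spectral bundles by a change of variables]{Spectral bundles on Abelian varieties\\ by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Chang, Cheng and Tsai: the eigenspaces of the Bochner-Kodaira Laplacians on the flat twists of an ample line bundle form holomorphic bundles over the dual Abelian variety, with explicit rank and curvature. A linear change of variables makes the family of Laplacians constant. The holomorphic structure and the full curvature can then be read off at all energy levels at once, without theta functions, direct image theorems or a reduction to the lowest level. The rank comes from the commutation relations of the harmonic oscillator.
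\end{abstract}

\maketitle

\section{\textbf{Introduction and statement of the results}}

Fix an $n$-dimensional Abelian variety $M$ with an ample line bundle $L$. As $L$ is twisted by the points of $\hat M=\operatorname{Pic}^0(M)$, each eigenspace of its Laplacian sweeps out a \emph{spectral bundle} over $\hat M$. Chang, Cheng and Tsai \cite[Theorem 1.1]{CCT25} gave these bundles a holomorphic structure and found their full curvature. We reprove this result (Theorem \ref{T-main} below), together with the two statements on which it rests in their paper (Theorem \ref{TA} and Corollary \ref{CB}). Their separate results on projective spaces and Grassmannians are not treated here.

The proof in \cite{CCT25} passes through the lowest energy level. Third order Bochner-Kodaira identities turn eigensections into holomorphic sections, Grauert's theorem makes these into a bundle, and the curvature is taken from a computation with theta functions in \cite{CCT24}. We instead separate the variables on $M\times\hat M$. At every level this gives local frames whose Gram matrix is a scalar, namely the metric of $L^{-1}$.

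To state the results, let $\delta_1|\cdots|\delta_n$ be the elementary divisors of $c_1(L)$. Take linear coordinates $z_\alpha$ in which the period matrix has the normal form $(\operatorname{diag}(\delta_\alpha),Z)$ of \cite[p.~306]{GH}, and put $W=(\operatorname{Im}Z)^{-1}$. For a fixed $B>0$, the Hermitian metric $h_L$ on $L$ and the K\"ahler form $\omega$ on $M$ are chosen so that
\begin{equation}\label{ThetaL}
\Theta_L=\bar\partial\partial\log h_L=\pi\sum_{\alpha,\beta=1}^n W_{\alpha\beta}\,dz_\alpha\wedge d\bar z_\beta=-iB\omega .
\end{equation}
For a Hermitian holomorphic bundle $F$ on $M$, let $E_\lambda(F)$ be the $\lambda$-eigenspace of $\Delta=\bar\partial^*\bar\partial$ on smooth sections of $F$. Thus $E_0(F)=H^0(M,F)$.

Choose also linear coordinates $w_\alpha$ with $\omega=i\sum dw_\alpha\wedge d\bar w_\alpha$, so that the $\partial/\partial w_\alpha$ form a unitary frame of the holomorphic tangent bundle $T$. With $\nabla$ the Chern connection of $L$, set
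\[
a_\alpha=-\nabla_{\partial/\partial\bar w_\alpha},\qquad a_\alpha^*=\nabla_{\partial/\partial w_\alpha}.
\]
For a word $I=(\alpha_1,\dots,\alpha_k)\in\{1,\dots,n\}^k$ write $|I|=k$, $a_I=a_{\alpha_1}\cdots a_{\alpha_k}$ and $a_I^*=a_{\alpha_k}^*\cdots a_{\alpha_1}^*$. Let $\odot^kT$ be the bundle of symmetric tensors. A section of $L\otimes\odot^kT$ is a family $t=(t^I)_{|I|=k}$ of sections of $L$, symmetric in the letters of $I$. It has norm $\|t\|^2=\sum\|t^I\|^2$, and $\Delta$ acts on it componentwise. For integers $0\le k\le q$ and sections $s$ of $L$ and $t$ of $L\otimes\odot^qT$, define\footnote{These are the operators of \cite[(1.1)]{CCT25}, written in components. There $A_k^\#$ is an iterate of the divergence $t\mapsto(\sum_\alpha a_\alpha^*t^{I\alpha})_I$, and $A_k$ is an iterate of its adjoint, the symmetrization of $t\mapsto(a_\alpha t^I)_{\alpha,I}$. The $a_\alpha$ commute, so $(a_Is)_I$ is already symmetric.}
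\[
(A_ks)^I=a_Is,\qquad (A_k^\#t)^I=\sum_{|J|=q-k}a_J^*t^{IJ}\qquad(|I|=k).
\]

\begin{thmy}\label{TA}
Let $0\le k\le q$ be integers.

$i)$ The map $A_q:E_{qB}(L)\to H^0(M,L\otimes\odot^qT)$ is bijective, and its inverse is $(q!B^q)^{-1}A_0^\#$.

$ii)$ $A_k$ maps $E_{qB}(L)$ injectively into $E_{(q-k)B}(L\otimes\odot^kT)$.

$iii)$ $A_k^\#$ maps $H^0(M,L\otimes\odot^qT)$ injectively into $E_{(q-k)B}(L\otimes\odot^kT)$.
\end{thmy}

\begin{cormy}\label{CB}
The eigenvalues of $\Delta$ on $L$ are $0,B,2B,\dots$, and
\[
\dim E_{qB}(L)=r_q:=\binom{n+q-1}{q}\delta_1\cdots\delta_n .
\]
\end{cormy}

Now let the line bundle vary. Write $\tau_\mu$ for translation by $\mu\in M$, and let $\varphi:M\to\hat M$ be the isogeny $\varphi(\mu)=\tau_\mu^*L\otimes L^{-1}$. The linear coordinates $\hat\mu_\alpha$ on $\hat M$ are those of \cite[Property 2.3]{CCT24}: if $\mu$ has $z$-coordinates $\mu_\alpha$, then $\hat\mu=\varphi(\mu)$ has coordinates
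\begin{equation}\label{coord}
\hat\mu_\alpha=\frac{\delta_n}{\delta_\alpha}\,\mu_\alpha .
\end{equation}
The Poincar\'e bundle $P$ on $M\times\hat M$ restricts to $\hat\mu$ on $M\times\{\hat\mu\}$ and is trivial on $\{0\}\times\hat M$. As in \cite{CCT24} (see Proposition 3.4 there), it carries a metric with translation-invariant curvature. With $\pi_1,\pi_2$ the projections of $M\times\hat M$, put
\[
\tilde E=\pi_1^*L\otimes P,\qquad L_{\hat\mu}=\tilde E|_{M\times\{\hat\mu\}},\qquad
\mathbb E_{qB}=\bigsqcup_{\hat\mu\in\hat M}E_{qB}(L_{\hat\mu}),
\]
and let $h_q$ be the $L^2$-metric on the fibres of $\mathbb E_{qB}$.

As usual, a smooth section of $\mathbb E_{qB}$ over an open set $\hat U$ is a smooth section of $\tilde E$ over $M\times\hat U$ whose restriction to each $M\times\{\hat\mu\}$ lies in $E_{qB}(L_{\hat\mu})$. We call it a \emph{holomorphic section of} $\mathbb E_{qB}$ if it is holomorphic along each of the complex submanifolds
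\[
\Gamma_c=\{(x,\hat\mu)\in M\times\hat U:\ \varphi(x)+\hat\mu=c\},\qquad c\in\hat M .
\]
This definition involves no choices.

\begin{theorem}\label{T-main}
Let $q\ge0$ be an integer.

$i)$ With these sections, $\mathbb E_{qB}$ is a holomorphic vector bundle of rank $r_q$ over $\hat M$.

$ii)$ The curvature of its Chern connection is
\begin{equation}\label{FC}
\Theta(\mathbb E_{qB},h_q)=\Big(-\pi\sum_{\alpha,\beta=1}^nW_{\alpha\beta}\frac{\delta_\alpha\delta_\beta}{\delta_n^2}\,d\hat\mu_\alpha\wedge d\overline{\hat\mu}_\beta\Big)\cdot \mathrm{Id}_{r_q}.
\end{equation}

$iii)$ Applied fibrewise, $(q!B^q)^{-1/2}A_q$ is a holomorphic isometry of $\mathbb E_{qB}$ onto the direct image $(\pi_2)_*(\tilde E\otimes\pi_1^*\odot^qT)$ with its $L^2$-metric.
\end{theorem}

In \cite{CCT25} the holomorphic structure and the metric are transported from this direct image by $A_q$. So part $iii)$ says that our holomorphic structure is theirs, and that the metrics agree up to a constant factor. Parts $i)$ and $ii)$ use the operators $a_\alpha$ only for the value of the rank.

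Both of our tools have a long history. The first, Lemma \ref{L-ladder}, is the textbook algebra of the harmonic oscillator. Ladder operators were applied to spectral bundles over Riemann surfaces by Tejero Prieto \cite{Pr}, and symmetric powers of $T$ describe the Landau levels of high tensor powers in the work of Charles \cite{Ch}. Corollary \ref{CB} can also be read off from Gordon, Kirwin, Schueth and Webb \cite[Section 4]{GKSW}. In their Section 3 they show that flat twists preserve the spectrum by conjugating with elements of the Heisenberg group, an argument akin to the magnetic translations of physics.

The second tool, Lemma \ref{L-shear}, is a metric form of the change of variables behind the formula $\varphi^*(\pi_2)_*\tilde E\cong H^0(M,L)\otimes L^{-1}$; see Mukai \cite[Proposition 3.11]{Muk}. For $q=0$ it appears in \cite[Section 3]{CCT24} through the translated theta functions and the translated metric. Related work of Kempf and of To and Weng on the lowest level is reviewed in the introduction of that paper. What we add is that the same change of variables defines the holomorphic structure of every spectral bundle and gives its curvature, with no knowledge of the eigensections.

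Section \ref{Sec2} proves the two lemmas, and Section \ref{Sec3} deduces the results above. No result of \cite{CCT24} or \cite{CCT25} is used. Besides the standard objects already introduced (see \cite[Chapter 2]{BL}), we need two classical facts. One is $\dim H^0(M,L)=\delta_1\cdots\delta_n$ \cite[p.~317]{GH}. The other is the seesaw theorem \cite[Appendix A]{BL}: a holomorphic line bundle on $M\times M$ that is trivial on every $M\times\{\mu\}$ is pulled back from the second factor.

\section{\textbf{Commutation relations and separation of variables}}\label{Sec2}

Integration by parts shows that $a_\alpha^*$ is the formal adjoint of $a_\alpha$, so $\Delta=\sum a_\alpha^*a_\alpha$. The commutators of covariant derivatives along coordinate fields are given by the curvature $\Theta_L=B\sum dw_\alpha\wedge d\bar w_\alpha$. Hence, with $\delta_{\alpha\beta}$ the Kronecker symbol,
\begin{equation}\label{CCR}
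[a_\alpha,a_\beta]=[a_\alpha^*,a_\beta^*]=0,\qquad[a_\alpha,a_\beta^*]=B\delta_{\alpha\beta},
\end{equation}
and consequently
\begin{equation}\label{shift}
\Delta a_\alpha=a_\alpha(\Delta-B),\qquad\Delta a_\alpha^*=a_\alpha^*(\Delta+B).
\end{equation}

\begin{lemma}\label{L-ladder}
$i)$ $\sum_{|I|=q}a_I^*a_I=\prod_{j=0}^{q-1}(\Delta-jB)$.

$ii)$ If $t\in H^0(M,L\otimes\odot^qT)$ and $|I|=q$, then $a_I\sum_{|J|=q}a_J^*t^J=q!B^q\,t^I$.
\end{lemma}

\begin{proof}
Both parts are trivial for $q=0$, and we use induction. For $i)$, (\ref{shift}) gives
\[
\sum_{|I|=q+1}a_I^*a_I=\sum_{|I|=q}a_I^*\Delta a_I=\sum_{|I|=q}a_I^*a_I(\Delta-qB).
\]
For $ii)$, move $a_\alpha$ past the $q$ factors of $a_J^*$ by (\ref{CCR}). We have $a_\alpha t^J=0$, and the $q$ commutators contribute equally to the sum over $J$ because $t$ is symmetric. Thus
\[
a_\alpha\sum_{|J|=q}a_J^*t^J=qB\sum_{|K|=q-1}a_K^*t^{\alpha K}.
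\]
The induction hypothesis applies to the symmetric holomorphic family $(t^{\alpha K})_K$.
\end{proof}

The change of variables is the homomorphism
\[
\rho:M\times M\longrightarrow M\times\hat M,\qquad\rho(y,\mu)=(y-\mu,\varphi(\mu)).
\]
We write $F\boxtimes G$ for the tensor product of the pullbacks of $F$ and $G$ from the first and second factors of $M\times M$.

\begin{lemma}\label{L-shear}
There is a holomorphic isometry $\rho^*\tilde E\cong L\boxtimes L^{-1}$.
\end{lemma}

\begin{proof}
On $M\times\{\mu\}$ the bundle $\rho^*\tilde E$ is $\tau_{-\mu}^*(L\otimes\varphi(\mu))\cong\tau_{-\mu}^*\tau_\mu^*L=L$. By the seesaw theorem, $\rho^*\tilde E\cong L\boxtimes G$ for some line bundle $G$. The diagonal is mapped by $\rho$ into $\{0\}\times\hat M$, where $\tilde E$ is trivial. Hence $L\otimes G$ is trivial and $G\cong L^{-1}$.

Let $e^u$ be the ratio of the two metrics under this isomorphism. Both have translation-invariant curvature, since $\rho$ is a homomorphism. So the coefficients of $\partial\bar\partial u$ are constants. Being derivatives of periodic functions, they have mean zero and therefore vanish. Thus $u$ is harmonic, hence constant, and a constant multiple of the isomorphism is an isometry.
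\end{proof}

The second paragraph also shows that the metric on $P$ is unique up to a constant factor.

\section{\textbf{Proofs of Theorem \ref{TA}, Corollary \ref{CB} and Theorem \ref{T-main}}}\label{Sec3}

\begin{proof}
(of \textbf{Theorem \ref{TA}}) By (\ref{shift}), each $a_\alpha$ lowers the eigenvalue by $B$ and each $a_\alpha^*$ raises it by $B$. So all the maps take values in the stated spaces. Lemma \ref{L-ladder} $i)$ gives $A_0^\#A_q=q!B^q$ on $E_{qB}(L)$, and Lemma \ref{L-ladder} $ii)$ gives $A_qA_0^\#=q!B^q$ on $H^0(M,L\otimes\odot^qT)$. This proves $i)$. The injectivity in $ii)$ and $iii)$ follows, because $A_ks=0$ implies $A_qs=0$, and $A_k^\#t=0$ implies $A_0^\#t=0$.
\end{proof}

\begin{proof}
(of \textbf{Corollary \ref{CB}}) The bundle $\odot^qT$ is trivial of rank $\binom{n+q-1}{q}$, so Theorem \ref{TA} $i)$ gives the dimension. For $0\ne s\in E_\lambda(L)$ and every $k\ge0$, Lemma \ref{L-ladder} $i)$ gives
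\begin{equation}\label{norm}
\|A_ks\|^2=\|s\|^2\prod_{j=0}^{k-1}(\lambda-jB).
\end{equation}
Unless $\lambda\in\{0,B,2B,\dots\}$, the right side is negative for some $k$.
\end{proof}

\begin{proof}
(of \textbf{Theorem \ref{T-main}}) Fix an orthonormal basis $e_1,\dots,e_{r_q}$ of $E_{qB}(L)$. Let $U\subset M$ be an open set on which $\varphi$ is injective and $L^{-1}$ has a holomorphic frame $\ell$. The sets $\hat U=\varphi(U)$ cover $\hat M$, and we identify functions on $U$ and on $\hat U$ by $\varphi$. The map $\rho:M\times U\to M\times\hat U$ is biholomorphic. By Lemma \ref{L-shear} we may therefore define smooth sections $s_j$ of $\tilde E$ over $M\times\hat U$ by
\[
(\rho^*s_j)(y,\mu)=e_j(y)\otimes\ell(\mu).
\]
On each $M\times\{\mu\}$ the map $\rho$ is a translation, so it preserves $\omega$. It is covered by a holomorphic isometry between $L_{\varphi(\mu)}$ and the tensor product of $L$ with the Hermitian line $L^{-1}|_\mu$. Hence $\rho^*$ commutes with $\Delta$ and preserves $L^2$-products. It follows that the $s_j$ form a basis of each fibre of $\mathbb E_{qB}$ over $\hat U$, and that
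\begin{equation}\label{Gram}
\big(h_q(s_j,s_k)\big)_{j,k}=|\ell|^2\cdot\mathrm{Id}_{r_q}.
\end{equation}

$i)$ A smooth section of $\mathbb E_{qB}$ over an open subset of $\hat U$ is $s=\sum f_js_j$, with smooth coefficients $f_j=h_q(s,s_j)/|\ell|^2$. In $M\times U$ the preimage of $\Gamma_c$ is the finite union of the slices $\{y\}\times U$ with $\varphi(y)=c$. So $s$ is a holomorphic section of $\mathbb E_{qB}$ exactly when
\[
\sum_j e_j(y)\,\bar\partial f_j=0\qquad\text{for all }y\in M.
\]
As the $e_j$ are linearly independent, this says that every $f_j$ is holomorphic. In particular the $s_j$ are holomorphic sections of $\mathbb E_{qB}$. Applying the criterion to the members of a second such frame, we see that the transition matrices are holomorphic. This proves $i)$.

$ii)$ By (\ref{Gram}), the curvature in the holomorphic frame $(s_j)$ is $\bar\partial\partial\log|\ell|^2\cdot\mathrm{Id}_{r_q}$. Since $\ell$ is a holomorphic frame of $L^{-1}$, (\ref{ThetaL}) gives
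\[
\bar\partial\partial\log|\ell|^2=-\pi\sum_{\alpha,\beta=1}^nW_{\alpha\beta}\,d\mu_\alpha\wedge d\bar\mu_\beta .
\]
Substituting (\ref{coord}) yields (\ref{FC}).

$iii)$ The operator $A_q$ is built from the Chern connection and constant vector fields, so it too commutes with $\rho^*$ on each fibre. Thus $\rho^*(A_qs_j)=(A_qe_j)\boxtimes\ell$. By Theorem \ref{TA} $i)$ the $A_qe_j$ form a basis of $H^0(M,L\otimes\odot^qT)$. As in $i)$, the local sections of the direct image over $\hat U$ are therefore exactly the sums $\sum f_jA_qs_j$ with holomorphic $f_j$. So $A_q$ sends a holomorphic frame to a holomorphic frame. By (\ref{norm}) it multiplies squared norms by $q!B^q$.
\end{proof}

\begin{remark}
The Chern connection of $\mathbb E_{qB}$ is the adiabatic (Berry) connection, which differentiates in $\tilde E$ along $\hat M$ and then projects orthogonally to the eigenspace. Indeed, let $v$ be a constant vector field on $M$. By (\ref{Gram}) and Lemma \ref{L-shear}, the Chern derivative along $\varphi_*v$ is the covariant derivative in $\tilde E$ along $\rho_*(0,v)=(-v,\varphi_*v)$. This differs from the derivative along $(0,\varphi_*v)$ by a linear combination of the $a_\alpha$ and $a_\alpha^*$. These operators change the eigenvalue by $\pm B$, so the projection removes the difference.
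\end{remark}

\begin{remark}
The case of complex tori is left to the reader in \cite{CCT25}. Apart from the rank and the choice of coordinates, our proof of $i)$ and $ii)$ uses only that $\varphi$ is an isogeny and that $\omega$ and the curvatures are translation-invariant. It therefore applies to any nondegenerate holomorphic line bundle $L$ on a complex torus, any invariant K\"ahler metric and any eigenvalue $\lambda$. The spectral bundle $\mathbb E_\lambda$ is then holomorphic of rank $\dim E_\lambda(L)$, which is finite by ellipticity, and $\varphi^*\Theta(\mathbb E_\lambda)=-\Theta_L\cdot\mathrm{Id}$.
\end{remark}

\end{document}
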